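\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\logDCFL}{\mathsf{logDCFL}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\U}{\mathbin{\mathrm{U}}}
\newcommand{\R}{\mathbin{\mathrm{R}}}
\newcommand{\F}{\mathrm{F}\,}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\rt}{^{\rightarrow}}
\newcommand{\lt}{^{\leftarrow}}

\title{Path Checking for Linear-Time Temporal Logic\\ With Past and Bounds Is in $\NC^2$}
\author{Claude}
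\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path checking asks whether a given finite path satisfies a given temporal formula. We prove that the problem is in $\NC^2$ for linear-time temporal logic (LTL), for its extension with past-time and bounded operators (BLTL+Past), and for metric temporal logic (MTL). The best previous bound for each of these logics was $\AC^1(\logDCFL)$, a class between $\NC^2$ and $\NC^3$. For a fixed formula in positive normal form our circuits are monotone, and we prove that their depth is optimal among monotone circuits. For unrestricted circuits, we show that any improvement of the exponent $2$ would yield a polynomial reduction in depth for all Boolean circuits. A logspace algorithm for LTL path checking would improve Savitch's theorem.
\end{abstract}

\section{Introduction}

Runtime verification, testing, and statistical model checking all evaluate specifications in linear-time temporal logic (LTL) on single finite executions. The underlying decision problem is called \emph{path checking}. Dynamic programming solves it in polynomial time, and it is $\NC^1$-hard because it includes the evaluation of Boolean formulas. Its exact complexity has been an open question since the work of Demri and Schnoebelen~\cite{DS} and Markey and Schnoebelen~\cite{MS}.

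Kuhtz and Finkbeiner placed the problem in $\AC^1(\logDCFL)$, first for LTL~\cite{KF09} and then for BLTL+Past, the extension with past-time and bounded operators~\cite{KF12}. Bundala and Ouaknine~\cite{BO} proved the same bound for metric temporal logic (MTL), and the bound $\AC^1$ for the fragment of LTL without binary temporal operators. To our knowledge, these are the best bounds to date. For an LTL instance of length $N$, they give circuits of fan-in two and depth $O(\log^3 N)$, and space $O(\log^3 N)$. How much of the distance to $\NC^1$ can be removed?

\paragraph{Path checking without circuit oracles.}
The algorithm of Kuhtz and Finkbeiner contracts the formula tree in logarithmically many stages. An edge of the tree stands for a formula with one hole, that is, for a function that maps the set of positions where the hole is true to the set of positions where the formula is true. They represent this function by a monotone planar circuit, and each stage calls a $\logDCFL$ algorithm~\cite{BLMS,CD} to evaluate such circuits.

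We keep the tree contraction and change the representation. As an example, consider $\false\R(\true\U_1 y)$, where $y$ is the hole and $\U_1$ is Until with bound $1$. On the positions $0,\dots,n-1$, this formula holds initially iff $y$ contains $n-1$ and never misses two consecutive positions. There are exponentially many minimal such sets $y$. However, a gap of length one between two elements of $y$ can be filled without effect. After all these gaps are filled, the condition is just that $y$ contains the interval $[1,n-1]$.

Every formula with one hole behaves in this way. Its function is described by a \emph{table} of polynomial size, which says which gaps may be filled and which intervals make which outputs true. Filling one gap can enable the filling of another, so the evaluation of a table looks sequential. Our main technical step computes the outcome of this process in logarithmic depth. We then show that tables can also be composed in logarithmic depth. Each stage of the contraction is therefore in $\NC^1$.

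\begin{mainthm}\label{thm:main}
The path checking problems for LTL, LTL+Past, BLTL+Past, and MTL are in $\NC^2$, and hence in $\DSPACE(\log^2 N)$.
\end{mainthm}

\paragraph{Optimality for monotone circuits.}
Once the formula is fixed and in positive normal form, our construction needs no negation. In this model we determine the worst-case depth up to a constant factor.

\begin{mainthm}\label{thm:mono}
\leavevmode
\begin{enumerate}
\item[(a)] Fix a formula $\phi$ in positive normal form of one of the above logics, a path length $n\ge2$, and, for MTL, the timestamps. Whether $\rho\models\phi$ is computed from the values of the literals on $\rho$ by a monotone circuit of size $\|\phi\|\cdot n^{O(1)}$ and depth $O(\log(\|\phi\|+1)\cdot\log n)$.
\item[(b)] For every $k\ge1$ there are $T,n=\Theta(8^k)$ such that every monotone circuit that checks $p_0\U(p_1\U(\cdots(p_{T-1}\U q)\cdots))$ on paths of length $n$ has depth at least $k^2$.
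\end{enumerate}
\end{mainthm}

\paragraph{Unrestricted circuits.}
Kuhtz and Finkbeiner~\cite{KF12} asked whether the upper bound can be lowered towards $\NC^1$. An unconditional proof that path checking is outside $\NC^1$ would now separate $\NC^1$ from $\NC^2$, and we do not give one. We show instead that path checking can simulate arbitrary circuits so compactly that any exponent below $2$ would speed up all of them.

\begin{mainthm}\label{thm:cond}
Let $c\geq1$.
\begin{enumerate}
\item[(a)] If LTL path checking has circuits of depth $O(\log^c N)$, then every circuit of size $s$ and depth at most $d$, where $d\ge\log s$, has an equivalent circuit of depth $O((d\log s)^{c/2})$.
\item[(b)] If LTL path checking is in $\DSPACE(\log^c N)$, then $\NC^k\subseteq\DSPACE(\log^{c(k+1)/2}N)$ for all $k\ge1$.
\end{enumerate}
\end{mainthm}

For $c<2$, part (a) would give depth $s^{1-\Omega(1)}$ for all circuits of size $s$. The best general bound we know of is $O(s/\log s)$, due to Paterson and Valiant~\cite{PV}. For $c<2$ and large $k$, part (b) would improve Borodin's inclusion $\NC^k\subseteq\DSPACE(\log^k N)$~\cite{Bor}. For $c=1$ it gives $\NL\subseteq\DSPACE(\log^{3/2}N)$, which would improve Savitch's theorem~\cite{Sav}.

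Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tables} introduces tables and shows how to evaluate and compose them. Section~\ref{sec:operators} constructs tables for the operators of the logics, and Section~\ref{sec:contraction} assembles the algorithm. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Temporal logics}

A \emph{path} $\rho$ of length $n\geq 1$ assigns a set of atomic propositions to each \emph{position} in $[n]=\{0,\dots,n-1\}$. We write $[i,j]$ and $[i,j)$ for the possibly empty sets of positions $k$ with $i\le k\le j$ and $i\le k<j$, respectively. An \emph{interval} is a nonempty set of this form. The \emph{runs} of a set of positions are its maximal subintervals. The \emph{hull} $\hull{X}$ of a nonempty set $X$ is the least interval that contains $X$. For an interval $I$ let
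\[
I\rt=[\min I,n-1]\qquad\text{and}\qquad I\lt=[0,\max I].
\]
For a position $i$ we write $i\rt$ and $i\lt$ in place of $\{i\}\rt$ and $\{i\}\lt$.

We use the finite-path semantics of \cite{KF12,BO}. Let $\phi(\rho)$ be the set of positions at which $\phi$ holds, so that $\rho\models\phi$ iff $0\in\phi(\rho)$. The Boolean connectives are the usual set operations. As in the treatment of MTL in~\cite{BO}, all that matters about a temporal operator is the range of positions it inspects.

A \emph{window} $W$ is given by two nondecreasing maps $l,u\colon[n]\to\mathbb Z$ with $l(i)\ge i$ and $u(i)\le n-1$. We put $W(i)=[l(i),u(i)]$. \emph{Until} and \emph{Release} with window $W$ act on sets $x,y\subseteq[n]$ by
\begin{align*}
x\U_W y&=\{\,i\mid \exists j\in W(i).\ j\in y\text{ and }[i,j)\subseteq x\,\},\\
x\R_W y&=\{\,i\mid \forall j\in W(i).\ j\in y\text{ or }[i,j)\cap x\ne\emptyset\,\}.
\end{align*}
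The past-time operators \emph{Since} and \emph{Trigger} are their mirror images under $i\mapsto n-1-i$. The logics arise as follows.
\begin{itemize}
\item LTL has $\U$ and $\R$ with $l(i)=i$ and $u(i)=n-1$. Its strong and weak Next operators are $\true\U_W\phi$ and $\false\R_W\phi$ with $l(i)=i+1$ and $u(i)=\min(i+1,n-1)$. We abbreviate $\true\U\phi$ by $\F\phi$. LTL+Past adds the mirror images.
\item BLTL+Past adds the operators with bound $b\in\mathbb N$, where $l(i)=i$ and $u(i)=\min(i+b,n-1)$, and their mirror images. Bounds may be written in binary.
\item In MTL, the path carries rational timestamps $t_0<\dots<t_{n-1}$, and each future or past operator carries a real interval $E$ with endpoints in $\mathbb N\cup\{\infty\}$. For a future operator, $W(i)=\{j\ge i\mid t_j-t_i\in E\}$. This is a window: let $l(i)$ be the least $j\ge i$ that meets the lower constraint ($n$ if there is none), and $u(i)$ the greatest $j$ that meets the upper constraint ($-1$ if there is none). Timed Next uses the intersection of this window with the window of Next, which is again a window.
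\end{itemize}
Until and Release are dual, as are Since and Trigger. Hence negations can be pushed to the atomic propositions, which gives the \emph{positive normal form}. In logarithmic space, an instance of any of the logics can thus be converted into a binary tree whose leaves are literals or constants, and whose inner nodes are $\wedge$, $\vee$, or one of the four temporal operators with an explicit window. The tree has $O(\|\phi\|)$ nodes, where $\|\phi\|$ is the number of nodes of $\phi$.

\begin{defi}[Path Checking Problem]
The input consists of a formula $\phi$ and a path $\rho$, the latter written as a bit matrix (with timestamps in the case of MTL). The question is whether $\rho\models\phi$. We denote the length of the input by $N$.
\end{defi}

\subsection{Circuits and complexity classes}

Gates have fan-in at most two unless stated otherwise, and logarithms are to base two. A circuit is \emph{monotone} if it uses only $\wedge$, $\vee$, and constants. Sets are passed to circuits as characteristic vectors, and \emph{uniform} means logspace-uniform. The class $\NC^k$ is defined by uniform circuits of polynomial size and depth $O(\log^kN)$, and $\AC^k$ likewise with unbounded fan-in. The class $\AC^1(\mathcal C)$ additionally allows oracle gates for $\mathcal C$. We have
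\[
\NC^1\subseteq\Log\subseteq\NL\subseteq\AC^1\subseteq\NC^2\subseteq\AC^1(\Log)\subseteq\AC^1(\logDCFL)\subseteq\AC^2\subseteq\NC^3 .
\]
For $\NC^2\subseteq\AC^1(\Log)$, cut a circuit into $O(\log N)$ slices of depth $\log N$. We use the same names for the corresponding classes of functions of polynomial output length.

\subsection{Parallel tree contraction}

Consider an ordered tree in which every inner node has two children, with one auxiliary node attached above the root. Let $\lambda$ be a leaf with sibling $\sigma$, parent $p$, and grandparent $q$. The \emph{contraction step} at $\lambda$ deletes $\lambda$ and $p$, and replaces the three edges $(q,p)$, $(p,\lambda)$, and $(p,\sigma)$ by the edge $(q,\sigma)$. The node $\sigma$ takes the place of $p$.

\begin{prop}[\cite{ADKP,KR}]\label{prop:contraction}
A tree with $m$ leaves can be contracted to a single edge in $O(\log m)$ stages, such that the steps of one stage involve pairwise disjoint sets of edges. The schedule depends only on the shape of the tree and can be computed in $\AC^1$.
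\end{prop}

\section{Closures and Tables}\label{sec:tables}

Reasoning about intervals of true gates is the classical approach to monotone planar circuits~\cite{Gol,DC,BLMS}. In this section we work with intervals alone and dispense with the circuits.

Let $B$ be a set of pairs of intervals, which we call \emph{bridges}. A set $y\subseteq[n]$ is \emph{closed} if, for all $(I,J)\in B$,
\[
I\cup J\subseteq y\quad\text{implies}\quad\hull{I\cup J}\subseteq y .
\]
Every interval is closed, and intersections of closed sets are closed. The least closed superset of $y$ is its \emph{closure} $\cl_B(y)$, or simply $\cl(y)$. It is obtained from $y$ by repeatedly adding hulls of bridges.

\begin{lem}\label{lem:local}
If $M$ is a run of $\cl(y)$, then $M=\cl(y\cap M)$.
\end{lem}
\begin{proof}
Since $M$ is closed, $\cl(y\cap M)\subseteq M$. Let $z=(\cl(y)\setminus M)\cup\cl(y\cap M)$, so that $y\subseteq z\subseteq\cl(y)$. If a bridge $(I,J)$ has $I\cup J\subseteq z$, then its hull lies in one run of $\cl(y)$. If this run is not $M$, it is contained in $z$. If it is $M$, then $I\cup J$, and hence the hull, lies in $\cl(y\cap M)$. Thus $z$ is closed, and $z=\cl(y)$.
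\end{proof}

\subsection{Evaluating closures}

We compute $\cl(x)$ by a recursion over sets that agree with $x$ on a constant number of blocks and are constant between the blocks. Halving the blocks doubles their number. The next lemma lets us reduce the number again. Its proof is in the spirit of the argument of Aizenman and Lebowitz~\cite{AL} that bootstrap percolation passes through spanned regions of every scale.

\begin{lem}[Elimination]\label{lem:elim}
Let $m\ge9$, and let $[n]$ be partitioned, from left to right, into $G_0,D_1,G_1,\dots,D_m,G_m$, where each $D_i$ is an interval and each $G_i$ is an interval or empty. Put $J_i=G_{i-1}\cup D_i\cup G_i$. For every set $y$ and interval $I$, we have $I\subseteq\cl(y)$ if and only if
\begin{enumerate}
\item[(i)] $I\subseteq\cl(y\setminus J_j)$ for some $j$, or
\item[(ii)] $J_i\subseteq\cl(y\setminus J_j)$ and $I\subseteq\cl(y\cup J_i)$ for some $i,j$.
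\end{enumerate}
\end{lem}
\begin{proof}
Clearly (i) implies $I\subseteq\cl(y)$. So does (ii), because $J_i\subseteq\cl(y)$ gives $\cl(y\cup J_i)=\cl(y)$.

Conversely, let $I\subseteq\cl(y)$. The second half of (ii) then holds for every $i$. We may therefore assume that
\begin{equation}\label{eq:assume}
J_i\not\subseteq\cl(y\setminus J_j)\quad\text{for all }i,j,
\end{equation}
and must prove (i). Call an interval $L$ \emph{light} if it contains no $J_i$ and $L\subseteq\cl(y\cap L)$. An interval that meets $J_a$ and $J_{a'}$ with $a'\ge a+4$ contains $J_{a+2}$. So a light interval meets at most four of the $J_i$. A position $p\in y$ lies in $y\setminus J_j$ for some $j$, so $\{p\}$ is light by~\eqref{eq:assume}.

Let $L,L'$ be light. Suppose that $L\cup L'$ is an interval, or that some bridge has its first component in $L$ and its second in $L'$. In both cases,
\[
\hull{L\cup L'}\subseteq\cl\bigl(y\cap(L\cup L')\bigr).
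\]
Since $m\ge9$, some $J_j$ is disjoint from $L\cup L'$. The right-hand side is then contained in $\cl(y\setminus J_j)$, and by~\eqref{eq:assume} it contains no $J_i$. Hence $\hull{L\cup L'}$ is light.

Let $S\supseteq y$ be the union of all light intervals. By the previous paragraph, every run of $S$ is light and $S$ is closed. So $I\subseteq\cl(y)\subseteq S$ lies in a light interval $L$. Choosing $J_j$ disjoint from $L$ gives $I\subseteq\cl(y\cap L)\subseteq\cl(y\setminus J_j)$.
\end{proof}

\begin{lem}\label{lem:closure}
There are uniform monotone circuits of size $n^{O(1)}$ and depth $O(\log n)$ that compute $\cl_B(x)$ from $B$ and $x$.
\end{lem}
\begin{proof}
By adding unused positions, assume that $n=2^H$. A \emph{block of level $h$} is an interval $[a2^h,(a+1)2^h)$ with $a\in\mathbb N$. A \emph{pattern} $\pi$ of level $h$ consists of $m\le16$ blocks $D_1<\dots<D_m$ of level $h$, and of one bit for each of the possibly empty gaps $G_0,\dots,G_m$ around them. Let $\pi(x)$ be the union of the sets $x\cap D_i$ and of the gaps whose bit is $1$. For every pattern $\pi$ and interval $I$, the circuit has a gate $Q(\pi,I)$ that is true iff $I\subseteq\cl(\pi(x))$. There are three cases.

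\emph{Case $m\ge9$.} Let $\pi_i^c$ be the pattern obtained by deleting $D_i$ and giving the new gap $J_i=G_{i-1}\cup D_i\cup G_i$ the bit $c$. Then $\pi_i^0(x)=\pi(x)\setminus J_i$ and $\pi_i^1(x)=\pi(x)\cup J_i$. By Lemma~\ref{lem:elim},
\[
Q(\pi,I)=\bigvee_j Q(\pi_j^0,I)\ \vee\ \bigvee_{i,j}\bigl(Q(\pi_j^0,J_i)\wedge Q(\pi_i^1,I)\bigr).
\]
This expression has constant size, and its patterns have $m-1$ blocks.

\emph{Case $m\le8$ and $h\ge1$.} Split every block into its two halves, with an empty gap between them. This gives a pattern $\pi'$ of level $h-1$ with $\pi'(x)=\pi(x)$, and $Q(\pi,I)=Q(\pi',I)$.

\emph{Case $m\le8$ and $h=0$.} The blocks are single positions, so $\pi(x)$ has at most $17$ runs. Let a \emph{round} add to the current set the hulls of all bridges whose components it contains. A round that changes the set decreases the number of runs, so $16$ rounds produce the closure. Each output bit of a round is a disjunction of polynomially many conjunctions of its input bits and bits of $B$. Hence $Q(\pi,I)$ has a monotone circuit of polynomial size and depth $O(\log n)$.

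The outputs are the gates $Q(\pi,\{p\})$, where $\pi$ consists of the single block $[n]$. A branch of the recursion passes through $H$ splits, each followed by at most eight eliminations, and ends in the third case. So the depth is $O(\log n)$. A pair $(\pi,I)$ is described by $O(\log n)$ bits, from which the descriptions of its predecessors are computable in logarithmic space. This gives polynomial size and uniformity.
\end{proof}

\subsection{Composing tables}

\begin{defi}
A \emph{table} is a triple $(Z,P,B)$, where $Z\subseteq[n]$, $B$ is a set of bridges, and $P$ is a set of \emph{links} $(I,i)$, each consisting of an interval and a position. It \emph{represents} the monotone function
\[
f(y)=Z\cup\{\,i\mid (I,i)\in P\text{ for some }I\subseteq\cl_B(y)\,\}.
\]
The table is \emph{shielded} if, for every link $(I,i)$ and every $y\supseteq I$,
\begin{equation}\label{eq:shield}
f(y\cup I\rt)\subseteq f(y)\cup i\rt\qquad\text{and}\qquad f(y\cup I\lt)\subseteq f(y)\cup i\lt .
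\end{equation}
\end{defi}

Shielding is what we retain of planarity. A link behaves like a path of true gates from $I$ to $i$: inputs on one side of it cannot influence outputs on the other side.

A table is encoded by $O(n^4)$ bits. By Lemma~\ref{lem:closure}, both $\cl_B(y)$ and $f(y)$ are computed from the table and $y$ by uniform monotone circuits of polynomial size and depth $O(\log n)$.

\begin{lem}\label{lem:compose}
There are uniform monotone circuits of size $n^{O(1)}$ and depth $O(\log n)$ that, given shielded tables for $f$ and $g$, compute a shielded table for $h=g\circ f$.
\end{lem}
\begin{proof}
We index the components of the tables, and the closure operators, by $f$, $g$, and $h$. Put $C(y)=\cl_g(f(y))$. Then $C$ is monotone and $h(y)=g(C(y))$. Define the new table as follows.
\begin{itemize}
\item $Z_h=h(\emptyset)$.
\item $(I,i)\in P_h$ iff there are $(I_0,v)\in P_f$ and $(K,i)\in P_g$ with $I_0\subseteq I$ and $\hull{K\cup\{v\}}\subseteq C(I)$.
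\item $(I,J)\in B_h$ iff $(I,J)\in B_f$, or there are $(I_0,v),(J_0,v')\in P_f$ with $I_0\subseteq I$, $J_0\subseteq J$, and $\hull{\{v,v'\}}\subseteq C(I\cup J)$.
\end{itemize}
The polynomially many sets $h(\emptyset)$ and $C(I\cup J)$ are computed in parallel, each with two applications of Lemma~\ref{lem:closure}. Every bit of the new table is then a disjunction of polynomially many conjunctions of available bits. This gives the required circuits. Let $h'$ be the function that the new table represents. We prove that $h'=h$ and that the table is shielded.

\medskip\noindent\emph{Step 1: $h(\cl_h(y))=h(y)$.}
It suffices to show $h(y')\subseteq h(y)$ for $y'=y\cup\hull{I\cup J}$, where $(I,J)\in B_h$ and $I\cup J\subseteq y$. If $(I,J)\in B_f$, then $f(y')=f(y)$. Otherwise take $(I_0,v)$ and $(J_0,v')$ as in the definition. We may assume that $y'\neq y$ and, by symmetry, that $I$ lies to the left of $J$. Then $y'$ is contained in both $y\cup I_0\rt$ and $y\cup J_0\lt$. Since the table of $f$ is shielded,
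\[
f(y')\subseteq f(y)\cup[v,v']\subseteq C(y).
\]
Hence $h(y')\subseteq g(C(y))=h(y)$.

\medskip\noindent\emph{Step 2: $h'(y)\subseteq h(y)$.}
We have $Z_h\subseteq h(y)$. If $(I,i)\in P_h$, then some $(K,i)\in P_g$ has $K\subseteq C(I)$, so $i\in h(I)$. If also $I\subseteq\cl_h(y)$, then $i\in h(\cl_h(y))=h(y)$.

\medskip\noindent\emph{Step 3: $h(y)\subseteq h'(y)$.}
By Step~1 we may assume that $y$ is closed under $B_h$, and hence under $B_f$. Let $\mathcal Y$ consist of $\emptyset$ and the runs of $y$. Then $f(y)=\bigcup_{Y\in\mathcal Y}f(Y)$. Call an interval \emph{pure} if it is contained in $C(Y)$ for some $Y\in\mathcal Y$. We make two claims.
\begin{enumerate}
\item[(A)] If $Y\in\mathcal Y$ and an interval $L$ is contained in $C(Y)$ but not in $C(\emptyset)$, then there is $(I_0,v)\in P_f$ with $I_0\subseteq Y$ and $\hull{L\cup\{v\}}\subseteq C(Y)$.
\item[(B)] If $L,L'$ are pure, and $L\cup L'$ is an interval or $(L,L')\in B_g$, then $\hull{L\cup L'}$ is pure.
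\end{enumerate}
For (A), let $M$ be the run of $C(Y)$ that contains $L$. By Lemma~\ref{lem:local}, $M=\cl_g(f(Y)\cap M)$. As $M\not\subseteq C(\emptyset)=\cl_g(Z_f)$, there is a position $v\in f(Y)\cap M$ outside $Z_f$. It has a link $(I_0,v)\in P_f$ with $I_0\subseteq\cl_f(Y)=Y$, and $\hull{L\cup\{v\}}\subseteq M$.

For (B), let $L\subseteq C(Y)$ and $L'\subseteq C(Y')$. Suppose that $Y=Y'$ or that one of $L,L'$ lies in $C(\emptyset)$. Then one of $C(Y),C(Y')$ contains both intervals, and therefore contains their hull. In the remaining case, $Y$ and $Y'$ are distinct runs of $y$, and (A) yields links $(I_0,v)$ for $L$ and $(J_0,v')$ for $L'$. The set $C(Y\cup Y')$ contains $\hull{L\cup\{v\}}$, $\hull{L\cup L'}$, and $\hull{L'\cup\{v'\}}$, so it contains $\hull{\{v,v'\}}$. Thus $(Y,Y')\in B_h$. This is impossible, because $y$ is closed under $B_h$.

Now let $S=\bigcup_{Y\in\mathcal Y}C(Y)$. By (B) and induction on the length, every interval in $S$ is pure. By (B) again, $S$ is closed under $B_g$. As $f(y)\subseteq S$, we obtain $C(y)\subseteq S$. Let $i\in h(y)\setminus Z_h$. Since $Z_g\subseteq Z_h$, there is a link $(K,i)\in P_g$ with $K\subseteq C(y)$. So $K\subseteq C(Y)$ for some $Y\in\mathcal Y$. Moreover $K\not\subseteq C(\emptyset)$, because $i\notin h(\emptyset)$. Claim (A) shows that $(Y,i)\in P_h$, and hence $i\in h'(y)$.

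\medskip\noindent\emph{Step 4: the table is shielded.}
Let $(I,i)\in P_h$ be witnessed by $(I_0,v)$ and $(K,i)$, and let $y\supseteq I$. Then $y\cup I\rt=y\cup I_0\rt$ and $\hull{K\cup\{v\}}\subseteq C(y)$. Shielding for $f$ gives
\[
f(y\cup I\rt)\subseteq f(y)\cup v\rt\subseteq C(y)\cup K\rt .
\]
Shielding for $g$, applied to the set $C(y)\supseteq K$, gives $h(y\cup I\rt)\subseteq g(C(y))\cup i\rt=h(y)\cup i\rt$. The other half of~\eqref{eq:shield} is symmetric.
\end{proof}

\section{Constructing Tables for the Operators}\label{sec:operators}

Following Kuhtz and Finkbeiner~\cite{KF12}, we translate a binary operator only after one of its arguments has been evaluated to a set $s$. The result is a function of the other argument $y$. None of these functions needs bridges, which arise only through composition.

\begin{lem}\label{lem:ops}
For each operator $\mathit{op}$, the functions $y\mapsto s\mathbin{\mathit{op}}y$ and $y\mapsto y\mathbin{\mathit{op}}s$ have shielded tables. For a fixed window, the tables are computed from $s$ by monotone circuits of size $n^{O(1)}$ and depth $O(\log n)$. If the window is part of the input, they are computable in $\NC^1$.
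\end{lem}
\begin{proof}
The definition of a shielded table is invariant under reflection, so it suffices to treat the Boolean and the future operators. We take $B=\emptyset$ and the following $Z$ and $P$.
\begin{center}\small
\begin{tabular}{cllll}
\hline
 & function & $i\in Z$ iff & link & present iff\\
\hline
1 & $s\vee y$ & $i\in s$ & $(\{i\},i)$ & always\\
2 & $s\wedge y$ & never & $(\{i\},i)$ & $i\in s$\\
3 & $s\U_Wy$ & never & $(\{j\},i)$ & $j\in W(i)$ and $[i,j)\subseteq s$\\
4 & $y\R_Ws$ & $W(i)\subseteq s$ & $(\{j\},i)$ & $i\le j\le u(i)$ and $[l(i),j]\subseteq s$\\
5 & $y\U_Ws$ & $i\in W(i)\cap s$ & $([i,j),i)$ & $j\in W(i)\cap s$ and $j>i$\\
6 & $s\R_Wy$ & $W(i)=\emptyset$ or $[i,l(i))\cap s\ne\emptyset$ & $([l(i),j],i)$ & $j\in W(i)$, and $j\in s$ or $j=u(i)$\\
\hline
\end{tabular}
\end{center}
Every entry is a constant, a conjunction, or a disjunction of bits of $s$, selected by comparisons of positions. This gives the complexity bounds.

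\emph{Correctness.} Rows 1, 2, 3, and 5 restate the semantics. In row 4, if $W(i)\not\subseteq s$, the formula holds at $i$ iff $y$ contains a position $j\ge i$ before the first element of $W(i)\setminus s$. The links list these $j$. In row 6, if $i\notin Z$, the formula holds at $i$ iff $y$ contains all positions from $l(i)$ up to and including the first $j\in W(i)$ with $j\in s$ or $j=u(i)$. Links with larger $j$ are redundant.

\emph{Shielding for rows 1 to 4.} Rows 1 and 2 act on each position separately, so \eqref{eq:shield} is clear. In rows 3 and 4, suppose that $(\{j\},i)$ and $(\{j'\},i')$ are links with $i'<i$ and $j<j'$. Then $(\{j\},i')$ and $(\{j'\},i)$ are links as well. In row 3 this follows from
\[
l(i')\le l(i)\le j<j'\le u(i')\le u(i)\qquad\text{and}\qquad[i',j')\subseteq s.
\]
In row 4 it follows from $i'<i\le j<j'\le u(i')\le u(i)$, $l(i')\le l(i)$, and $[l(i'),j']\subseteq s$. Now let $(\{j\},i)$ be a link with $j\in y$. By this exchange property, an output $i'<i$ that is linked to a position to the right of $j$ is also linked to $j$. So is an output $i'>i$ that is linked to a position to the left of $j$. Such outputs are already in $f(y)$, which proves~\eqref{eq:shield}.

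\emph{Shielding for rows 5 and 6.} Let $(I,i)$ and $(I',i')$ be links with parameters $j$ and $j'$, and let $I\subseteq y$. In both rows, the left endpoint of a link is a nondecreasing function of its output position.

Suppose that $i'>i$ and $I'\subseteq y\cup I\lt$. Then $I'\cap I\lt\subseteq I$, so $I'\subseteq y$ and $i'\in f(y)$.

Suppose that $i'<i$ and $I'\subseteq y\cup I\rt$. Then $I'\cap I\lt\subseteq y$. If $j'\le j$, this set is $I'$, and $i'\in f(y)$. If $j'>j$, then $l(i')\le l(i)\le j<j'\le u(i')\le u(i)$. Hence $j\in W(i')$ and $j\ne u(i)$, and so $j\in s$ in both rows. Therefore $(I'\cap I\lt,i')$ is a link, with parameter $j$, and again $i'\in f(y)$.
\end{proof}

\section{Tree Contraction With Tables}\label{sec:contraction}

We now run the contraction scheme of~\cite{KF12} with tables as edge labels. Let $\phi$ be given as a binary tree in the form of Section~\ref{sec:prelim}, and let $\phi_v$ be the subformula at node $v$.

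\subsection{Invariant and initialization}

Every edge $e=(p,v)$ of the current tree carries a shielded table for a function $f_e$ with
\begin{equation}\label{eq:inv}
f_e(\phi_v(\rho))=\psi(\rho).
\end{equation}
Here $\psi$ is the argument of $\phi_p$ that contains the node $v$, or $\psi=\phi$ if $p$ is the auxiliary node above the root. Initially, every edge carries the table for the identity, which is row 1 of Lemma~\ref{lem:ops} with $s=\emptyset$.

\subsection{Contraction step}

\begin{lem}\label{lem:step}
For fixed $\phi$ and fixed windows, the table of the edge created by a contraction step can be computed by a monotone circuit of size $n^{O(1)}$ and depth $O(\log n)$, such that~\eqref{eq:inv} is preserved.
\end{lem}
\begin{proof}
Let the step be at the leaf $\lambda$, with sibling $\sigma$, parent $p$, and grandparent $q$. The formula $\phi_\lambda$ is a literal or a constant, so $\phi_\lambda(\rho)$ is available. Compute $s=f_{(p,\lambda)}(\phi_\lambda(\rho))$ using Lemma~\ref{lem:closure}. By~\eqref{eq:inv}, this is the value of one argument of $\phi_p$. Lemma~\ref{lem:ops} gives a shielded table for the function $o$ that maps the value of the other argument to $\phi_p(\rho)$. Two applications of Lemma~\ref{lem:compose} give a shielded table for
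\[
f_{(q,\sigma)}=f_{(q,p)}\circ o\circ f_{(p,\sigma)} .
\]
This function maps $\phi_\sigma(\rho)$ to $f_{(q,p)}(\phi_p(\rho))$, as~\eqref{eq:inv} requires.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mono}(a)]
Connect the circuits of Lemma~\ref{lem:step} according to the schedule of Proposition~\ref{prop:contraction}. There are $O(\|\phi\|)$ steps in $O(\log(\|\phi\|+1))$ stages. In the end a single edge $e$ remains, and it leads to a leaf $\lambda$. By~\eqref{eq:inv}, $\rho\models\phi$ iff $0\in f_e(\phi_\lambda(\rho))$. One more evaluation of a table decides this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tree, the windows, the values of the leaves, and the schedule are computed in $\NC^2$. The rest of the circuit has $O(\log N)$ stages. After each stage it holds, for every node, the table of the edge above that node.

Within a stage, the schedule determines for each node whether it is the sibling $\sigma$ of a contraction step. If it is, multiplexers of depth $O(\log N)$ fetch the two other tables, the value of the leaf, and the operator with its window, and the new table is computed as in Lemma~\ref{lem:step}. Otherwise the old table is copied. By Lemmas~\ref{lem:closure}, \ref{lem:compose}, and~\ref{lem:ops}, each stage is a uniform circuit of polynomial size and depth $O(\log N)$. We build this circuit for each path length $n\le N$ and select the appropriate output. The total depth is $O(\log^2N)$, and the space bound follows from~\cite{Bor}.
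\end{proof}

Bundala and Ouaknine~\cite[Section~3]{BO} reduce the evaluation of upward planar layered monotone circuits, given with their embedding, to LTL+Past path checking in logarithmic space. Constants may occur in any layer of these circuits. We therefore also improve the bound $\AC^1(\logDCFL)$ of~\cite{LMS,BO} for that problem.

\begin{cor}
The circuit value problem for upward planar layered monotone circuits is in $\NC^2$.
\end{cor}

\section{Lower Bounds}\label{sec:lower}

\subsection{Monotone circuits}

We encode a search problem about comparisons into path checking and bound its complexity by Razborov's rank method~\cite{Raz}. The rank computation is a special case of the lifting technique of Pitassi and Robere~\cite{PR} and de Rezende et al.~\cite{dR}. The latter paper covers the greater-than gadget and the connection with reversible pebbling. We give a direct proof of the case we need, starting from the following fact.

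\begin{prop}[Karchmer and Wigderson~\cite{KW}]\label{prop:kw}
If a monotone circuit of depth $d$ accepts all inputs in $X$ and rejects all inputs in $Y$, then $X\times Y$ can be partitioned into at most $2^d$ rectangles $X'\times Y'$, each of which has a variable that is true throughout $X'$ and false throughout $Y'$.
\end{prop}

A \emph{move} adds an element $t+1$ to a set $S$ of positive integers, or removes it, and is allowed if $t\in S\cup\{0\}$. Let $\mathcal S_k$ be the family of sets that can be reached from $\emptyset$ by moves through sets of size at most $k$. The next lemma is well known~\cite{LV,CDG}.

\begin{lem}\label{lem:pebble}
All elements of the sets in $\mathcal S_k$ are smaller than $2^k$.
\end{lem}
\begin{proof}
We use induction on $k$. The case $k=0$ is trivial. Let $m=2^{k-1}$, and split each set of a move sequence into its lower part, the elements up to $m$, and its upper part.

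Suppose that at some moment the upper part is nonempty and the lower part is empty. When the upper part last became nonempty, $m$ was present. Since then the lower part has had at most $k-1$ elements, and it has been emptied. Reversing its moves gives a set in $\mathcal S_{k-1}$ that contains $m$, contrary to the induction hypothesis.

Hence the upper part always has at most $k-1$ elements. Shifted down by $m$, it belongs to $\mathcal S_{k-1}$, so its elements are smaller than $m+2^{k-1}=2^k$.
\end{proof}

Fix $\ell=2^k$ and $w=\ell^2$. For $a,b\in V=\{0,\dots,w\}^\ell$, with coordinates $1,\dots,\ell$, put $a_0=b_0=b_{\ell+1}=0$ and $a_{\ell+1}=1$. Call $t\in\{0,\dots,\ell\}$ a \emph{crossing} of $(a,b)$ if $a_t\le b_t$ and $a_{t+1}>b_{t+1}$.

\begin{lem}\label{lem:rank}
If $V\times V$ is partitioned into rectangles such that all pairs in a rectangle have a common crossing, then there are at least $2^{k^2}$ rectangles.
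\end{lem}
\begin{proof}
We work over the field with two elements. Let $z_t(a,b)=1$ iff $a_t>b_t$, and define the $V\times V$ matrix
\[
A(a,b)=\sum_{S\in\mathcal S_k}\ \prod_{t\in\{1,\dots,\ell\}\setminus S}z_t(a,b).
\]
Let $M$ be the matrix of the relation $>$ on $\{0,\dots,w\}$, which has rank $w$, and let $E$ be the all-one matrix of the same size. By Lemma~\ref{lem:pebble}, each $S$ is a subset of $\{1,\dots,\ell-1\}$. Its term is a tensor product of $|S|$ copies of $E$ and $\ell-|S|$ copies of $M$, and has rank $w^{\ell-|S|}$.

Let $\Delta$ be the $w\times(w+1)$ matrix that adds consecutive rows. Then $\Delta E=0$, and $\Delta M$ is an identity matrix followed by a zero column. Multiplying $A$ by $\Delta^{\otimes\ell}$ leaves only the term of $S=\emptyset$, which becomes $(\Delta M)^{\otimes\ell}$. So $A$ has rank at least $w^\ell$.

Now restrict $A$ to a rectangle with common crossing $t$, on which $z_t=0$ and $z_{t+1}=1$. All terms with $t\notin S\cup\{0\}$ vanish. For $t=\ell$ these are all the terms. For $t<\ell$, the remaining sets allow the move that adds or removes $t+1$, and this move does not change the value of the term. So the terms cancel in pairs, except those with $|S|=k$ and $t+1\notin S$. There are at most $\ell^k$ of these, so the restriction has rank at most $\ell^kw^{\ell-k}$. By subadditivity of rank, there are at least $(w/\ell)^k=2^{k^2}$ rectangles.
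\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}(b)]
Let $D=4w$, $T=(\ell+1)D$, and $n=2(\ell+1)w+3$. The formula of the theorem holds on a path iff there are positions $0=i_0\le i_1\le\dots\le i_T$ such that $p_\tau$ holds throughout $[i_\tau,i_{\tau+1})$ for all $\tau<T$, and $q$ holds at $i_T$. In all paths below, $q$ holds exactly at position $n-1$.

For $c\in\{a,b\}$ put $\hat c_t=2(tw+c_t)$. These numbers are even, and $0\le\hat c_{t+1}-\hat c_t\le D$. Define a trajectory from $0$ to $\hat c_{\ell+1}$ by
\[
\Lambda_c(tD+r)=\min(\hat c_t+r,\ \hat c_{t+1})\qquad(0\le t\le\ell,\ 0\le r\le D).
\]
We say that $c$ \emph{advances} at time $\tau$ if $\Lambda_c(\tau+1)=\Lambda_c(\tau)+1$. In that case $\Lambda_c(\tau)\equiv\tau\pmod 2$. Otherwise $\Lambda_c(\tau+1)=\Lambda_c(\tau)$.

In the path $\rho_a$, let $p_\tau$ hold exactly at $\Lambda_a(\tau)$ if $a$ advances at time $\tau$, and nowhere otherwise. As $\hat a_{\ell+1}=n-1$, the positions $i_\tau=\Lambda_a(\tau)$ show that $\rho_a$ satisfies the formula.

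In the path $\rho'_b$, let $p_\tau$ hold at all positions $i\equiv\tau\pmod2$, with the exception of $\Lambda_b(\tau)$ if $b$ does not advance at time $\tau$. Any witnessing sequence has $i_{\tau+1}\le i_\tau+1$, and by induction $i_\tau\le\Lambda_b(\tau)$. As $\hat b_{\ell+1}<n-1$, the path $\rho'_b$ violates the formula.

Suppose that $p_\tau$ holds at position $i$ in $\rho_a$ but not in $\rho'_b$. Write $\tau=tD+r$ with $0\le r<D$. Then $i=\Lambda_a(\tau)=\Lambda_b(\tau)$, and $a$ advances while $b$ does not. This means
\[
i=\hat a_t+r<\hat a_{t+1}\qquad\text{and}\qquad i=\hat b_{t+1}\le\hat b_t+r .
\]
So $t=\lfloor\tau/D\rfloor$ is a crossing of $(a,b)$. By Proposition~\ref{prop:kw}, a monotone circuit of depth $d$ therefore yields a partition as in Lemma~\ref{lem:rank} with at most $2^d$ rectangles. Hence $d\ge k^2$.
\end{proof}

\subsection{Unrestricted circuits}

A formula cannot share subformulas, but one occurrence of a subformula is evaluated at all positions, and $\F$ makes its value at a marked position available at all earlier ones. We use this to evaluate a circuit in slices. Thick slices make the path long, and many slices make the formula large. Balancing the two costs produces a square root, much as in Williams's simulation of time by space~\cite{Wil}.

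\begin{lem}\label{lem:sim}
Let $C$ be a circuit of size $s\ge2$ and depth at most $d$, where $d\ge\log s$. For every input $x$ there is an LTL path checking instance of length $2^{O(\sqrt{d\log s})}$ that is positive iff $C(x)=1$. The length depends only on $C$ and $d$, and each bit of the instance is a constant or a literal of $x$ that is determined by $C$ and $d$. The instance can be generated in space $O(\sqrt{d\log s})$.
\end{lem}
\begin{proof}
Let $b=2\lceil\sqrt{d\log s}\,\rceil$, $k=\lceil2d/b\rceil$, and $S=4s$. We first bring $C$ into layered form. Keeping a complement of every node moves all negations to the inputs. Initialize the input nodes with their literals and the other nodes with $0$. In each round, copy the inputs and recompute every other node from the previous values of its predecessors. After $d$ or more rounds all values are correct, and a round takes two layers of NAND gates. We obtain layers $0,\dots,kb$ of $S$ nodes each. Layer $0$ consists of literals and constants, every other node is the NAND of two nodes of the previous layer, and the output is node $0$ of the last layer.

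The path consists of the \emph{segments} $k,k-1,\dots,0$, in this order. Segment $t$ consists of blocks $(t,0),\dots,(t,S-1)$ of $2^b$ positions each. For $t\ge1$, unfold node $g$ of layer $tb$ into a complete binary NAND tree of depth $b$, whose leaves are nodes of layer $(t-1)b$. Identify these leaves, from left to right, with the positions of block $(t,g)$. The propositions are as follows.
\begin{itemize}
\item $r_{t,g}$ holds exactly at the first position of block $(t,g)$.
\item $a_g$ holds at the leaves that are copies of node $g$ of their layer.
\item $m_e$ holds at the multiples of $2^e$, and $c_e$ holds at $i$ iff $i+1$ is not a multiple of $2^{e+1}$.
\item $v$ holds at the first position of block $(0,g)$ iff node $g$ of layer $0$ is true, and nowhere else.
\end{itemize}
Only $v$ depends on $x$. Let $\phi_0=v$, and for $1\le t\le k$ and $0\le e<b$ let
\[
\chi_{t,0}=\bigvee_{g<S}\bigl(a_g\wedge\F(r_{t-1,g}\wedge\phi_{t-1})\bigr),\qquad
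\chi_{t,e+1}=c_e\U(m_e\wedge\neg\chi_{t,e}),\qquad
\phi_t=\chi_{t,b}.
\]
We claim that $\phi_t$ holds at the first position of block $(t,g)$ iff node $g$ of layer $tb$ is true. This is clear for $t=0$. Assume it for $t-1$. Since segment $t-1$ follows segment $t$, the formula $\chi_{t,0}$ gives the value of every leaf in segment $t$. At a multiple $i$ of $2^{e+1}$, the formula $\chi_{t,e+1}$ is the NAND of the values of $\chi_{t,e}$ at $i$ and at $i+2^e$. So $\chi_{t,b}$ evaluates the trees, which proves the claim. In particular, $\phi_k$ holds at position $0$ iff $C(x)=1$.

The path has length $(k+1)S2^b$, and there are $O(kS+b)$ propositions. From $\|\phi_t\|\le S(\|\phi_{t-1}\|+O(1))+O(b)$ we get $\|\phi_k\|\le b\cdot O(S)^k$. As $k\log S=O(\sqrt{d\log s})$, the instance has the stated length. The formula is printed by a recursion of depth $k$ that stores one index $g$ per level. A bit of the path is found by index arithmetic and by following at most $b$ wires. Both take space $O(\sqrt{d\log s})$.
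\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
For (a), substitute the constants and literals of Lemma~\ref{lem:sim} into a path checking circuit. Since $\log N=O(\sqrt{d\log s})$, the result has depth $O((d\log s)^{c/2})$.

For (b), a problem in $\NC^k$ has uniform circuits with $\log s=O(\log m)$ and $d=O(\log^km)$ on inputs of length $m$. Run the path checking algorithm on the instance of Lemma~\ref{lem:sim}, and recompute the bits of the instance on demand. The logarithm of its length is $O(\log^{(k+1)/2}m)$, so the total space is $O(\log^{c(k+1)/2}m)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have lowered the upper bound for path checking from $\AC^1(\logDCFL)$ to $\NC^2$, for LTL and for its extensions with past, bounds, and timing constraints. In the monotone model, the worst-case depth is $\Theta(\log^2N)$ for all of these logics, so the extensions cost only a constant factor. For general circuits, the exponent $2$ is optimal unless every circuit of size $s$ has an equivalent circuit of depth $s^{1-\Omega(1)}$.

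These results do not show that path checking is complete for a standard class. The reduction of Lemma~\ref{lem:sim} has superpolynomial size on $\NC^2$ circuits, and we do not know whether the problem is hard for $\NC^2$, for $\NL$, or even for $\Log$. It also remains open whether BLTL+Past and MTL reduce to LTL. Finally, the polynomial that bounds the size of our circuits has a large degree, mainly because of the patterns in Lemma~\ref{lem:closure}. It would be interesting to reach the same depth with an amount of work close to that of the sequential algorithm.

\end{document}
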